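\documentclass[english,10pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theointro}{Theorem}
\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Supp}{Supp}
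\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Frac}{Frac}

\title{Flatness and flattening for Berkovich spaces over $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We prove the local flattening theorem for Berkovich spaces over $\Z$, over rings of integers and over hybrid fields. For these spaces we also construct universal flatteners, and we show that the flat locus is Zariski open and that flat morphisms are open.

\section{Introduction}

\subsection{Motivation}

Let $f:X\to S$ be a morphism of analytic spaces and let $\cF$ be a coherent sheaf on $X$. We say that $\cF$ is \emph{$S$-flat at $x$} if $\cF_x$ is a flat $\cO_{S,f(x)}$-module. To work with this notion, one needs to know where flatness holds, what it implies for the image of $f$, and how to obtain it by modifying $S$.

In complex geometry the answers are classical. The flat locus is Zariski open (Frisch \cite{Fr}, Kiehl \cite{Ki}), and flat morphisms are open (Douady \cite{Dou}). Along a compact subset of $X$, any coherent sheaf becomes flat after finitely many sequences of local blow-ups of $S$ (Hironaka, Lejeune-Jalabert and Teissier \cite{HLT}). This last statement is the \emph{local flattening theorem}. It is the analytic counterpart of the theorem of Raynaud and Gruson \cite{RG}.

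Over a non-archimedean field, the theory of flatness is due to Ducros \cite{Du18}, and rigid analytic flatteners were studied by Schoutens \cite{Sc}. Ducros flattens coherent sheaves in \cite{Du21}, using both blow-ups and quasi-\'etale morphisms. Very recently, Ferreira-Filoramo \cite{FF} showed that for boundaryless morphisms one can locally do without the quasi-\'etale morphisms.

Berkovich's definition \cite{B90} also gives analytic spaces over $\Z$ and over hybrid fields. They contain complex and non-archimedean spaces at the same time. Their foundations were laid by Poineau \cite{Po} and by Lemanissier and Poineau \cite{LP}, who treat in particular finite morphisms and the flatness of analytification. Berger \cite{Be} studied \'etale and smooth morphisms and proved a fibrewise criterion for flatness. To our knowledge, the three theorems above were not known for general morphisms of such spaces. They cannot be checked one absolute value at a time: a neighbourhood of a point lying over the trivial absolute value of $\Z$ meets, in general, archimedean fibres and $p$-adic fibres for every $p$. We prove them here by arguments that apply to all places at once.

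\subsection{Overview of our results}

We fix a geometric base ring $\cA$ in the sense of \cite{LP}. Examples are $\Z$, the ring of integers of a number field, a hybrid field, a complete discrete valuation ring, and any complete valued field. Analytic spaces are $\cA$-analytic spaces in the sense of \cite{LP}; over a non-archimedean field, such spaces have no boundary. Throughout, $f:X\to S$ is a morphism and $\cF$ is a coherent sheaf on $X$. For a morphism $S'\to S$, we write $\cF_{S'}$ for the pull-back of $\cF$ to $X\times_S S'$.

\subsubsection{The flat locus}

Our first result is the theorem of Frisch over $\cA$ (theorem \ref{frisch}).

\begin{theointro}
The set of points of $X$ at which $\cF$ is not $S$-flat is a closed analytic subset of $X$.
\end{theointro}

As in \cite{Ki} and \cite{Du18}, a base change reduces the question to the points of a section. There we combine generic freeness for an associated graded module with a noetherian induction in a single local ring. No noetherian ring of functions on a compact set is needed.

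\subsubsection{Flatteners and images}

Next we obtain theorems \ref{flattener} and \ref{open}.

\begin{theointro}\label{introflattener}
Let $s\in S$ and let $K$ be any subset of $f^{-1}(s)$. There is a unique ideal $I\subset\cO_{S,s}$ with the following property. For every pointed morphism $(S',s')\to(S,s)$, we have $I\cO_{S',s'}=0$ if and only if $\cF_{S'}$ is $S'$-flat at all points lying over $K$ and $s'$.
\end{theointro}

\begin{theointro}
If $\cF$ is $S$-flat, then $\Supp\cF\to S$ is open. In particular, flat morphisms are open.
\end{theointro}

At a point of a section, both statements follow from a d\'evissage. The difficulty in theorem \ref{introflattener} comes from the other points. Such a point has many preimages after a base change, and $I$ must be defined over $\cO_{S,s}$ itself, without an \'etale extension. We deal with this by attaching a universal ideal of coefficients to a germ of function at an arbitrary point of $\A^n_S$ (proposition \ref{content}). The idea is to move the point, by analytic continuation in its fibre, to a point where functions have series expansions.

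\subsubsection{Flattening by local blow-ups}

A local blow-up is a blow-up of an open subspace. Our main result is theorem \ref{flattening}, whose reduced case reads as follows.

\begin{theointro}\label{introflattening}
Assume that $X$ and $S$ are Hausdorff and that $S$ is reduced. Let $K\subset X$ be compact and let $s\in S$. There are finitely many morphisms $\sigma_j:S_j\to S$ and compact subsets $C_j\subset S_j$ such that:
\begin{enumerate}
\item each $\sigma_j$ is a finite composition of local blow-ups with nowhere dense centres;
\item $\bigcup_j\sigma_j(C_j)$ is a neighbourhood of $s$;
\item the strict transform of $\cF$ under $\sigma_j$ is $S_j$-flat at every point lying over $K$.
\end{enumerate}
\end{theointro}

Given theorem \ref{introflattener}, we follow the method of \cite{HLT}: blowing up $I$ makes the fibre of the sheaf strictly smaller, and this cannot go on forever. As corollaries we get a flattening stratification, generic flatness, and a theorem of Chevalley type on images. We do not treat Hironaka's global flattening theorem for proper morphisms \cite{Hi}.

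\section{The flat locus}

In this section we show that flatness is a Zariski open condition. We check that it is stable under base change, which lets us work along the zero section of an affine space, and we then argue by noetherian induction.

We begin with the results from the literature that are used in the paper. For a point $s$ we write $\cO_s$ for the local ring, $\m_s$ for its maximal ideal, $\kappa(s)$ for its residue field and $\cH(s)$ for the completion of $\kappa(s)$. A continuous map is called proper if it is closed and has compact fibres.

\begin{prop}[Poineau, Lemanissier--Poineau, Berger]\label{inputs}
Let $S$ be an analytic space and let $s\in S$.
\begin{enumerate}
\item The space $S$ is locally compact, its local rings are noetherian, and $\cO_S$ is coherent. A function vanishing at every point of the zero set of a coherent ideal lies in its radical (Nullstellensatz). Direct images under finite morphisms preserve coherence.
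\item Fibre products exist, and morphisms to $\A^n_\cA$ correspond to $n$-tuples of functions. Every space over $S$ is locally a closed subspace of an open subset of some $\A^n_S$. The fibre of $\A^n_S$ over $s$ is $\A^n_{\cH(s)}$. A closed subset of $\A^n_S$ on which the coordinates are bounded, locally over $S$, is proper over $S$.
\item For $t\in\A^n_S$ over $s$, the local homomorphisms
\[\cO_s\to\cO_t\qquad\text{and}\qquad \cO_t/\m_s\cO_t\to\cO_{\A^n_{\cH(s)},t}\]
are flat, hence faithfully flat and injective.
\item (Weierstrass division.) Let $t\in\A^1_S$ be the zero, in the fibre over $s$, of an irreducible polynomial $\mu\in\cH(s)[T]$. If the restriction of $G\in\cO_t$ to the fibre has finite order $\nu$ at $t$, then $\cO_t/(G)$ is a free $\cO_s$-module with basis $(T^i)_{0\le i<\nu\deg\mu}$. Moreover $\kappa(s)$ is henselian, so an irreducible polynomial of $\kappa(s)[T]$ has a single zero in $\A^1_{\cH(s)}$.
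\item Let $S=\A^m_\cA$ and assume that $\cH(s)$ is trivially valued. Let $r>0$, $r\neq1$, and let $u\in\A^1_S$ be the unique point over $s$ where $|T|=r$. Then $\cO_u$ is the ring of germs of Laurent series $\sum_{j\in\Z}a_jT^j$ of the following kind: the $a_j$ are uniform limits of rational functions without poles on a common compact neighbourhood $V$ of $s$, and $\sum\|a_j\|_V\,\rho^j<\infty$ for all $\rho$ close to $r$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) and (2), see \cite{Po}, chapters 1, 4 and 5 of \cite{LP}, and \cite[\S3]{Be}. For (3), see \cite[\S6.6]{LP} and \cite[\S4]{Be}. The division theorem is \cite[th\'eor\`eme 8.3]{Po} when $S$ is an affine space, and it passes to closed subspaces by lifting $G$. The henselianity of $\kappa(s)$ is also proved in \cite{Po}. Point (5) is the description of functions near a relative annulus given in the section ``Rappels'' of \cite{Po}, applied to the annulus $\{u\}$.
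\end{proof}

\begin{rema}\label{fields}
We also use the following standard facts about an extension $L/k$ of complete valued fields. See \cite{B90}, \cite[\S2.1]{B93} and \cite[\S7]{Du09} in the non-archimedean case, and \cite{GR} in the archimedean case.
\begin{enumerate}
\item The map $\A^n_L\to\A^n_k$ is proper, surjective, and flat on local rings.
\item Let $V\subset\A^1_k$ be open and connected. A function on $V$ with one zero germ is zero. Each connected component of $V_L$ surjects onto $V$.
\item An increasing sequence of coherent subsheaves of a coherent sheaf on an open subset of $\A^n_k$ is stationary near each compact subset.
\end{enumerate}
\end{rema}

\begin{rema}\label{algebra}
Let $A\to B$ be a local homomorphism of noetherian local rings, let $\m$ be the maximal ideal of $A$, and let $M$ be a finite $B$-module. We will use two criteria \cite[22.3 and 22.5]{Ma}.
\begin{enumerate}
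\item If $J\subset\m$ is an ideal, $M/JM$ is flat over $A/J$ and $J\otimes_AM\to M$ is injective, then $M$ is $A$-flat.
\item If $M$ is $A$-flat and a map $u:E\to M$ of finite $B$-modules is injective modulo $\m$, then $u$ is injective and its cokernel is $A$-flat.
\end{enumerate}
Suppose that $B$ is $A$-flat and that $E_2\to E_1\to E_0$ is a complex of finite free $B$-modules whose last map has cokernel $M$. If the complex is exact at $E_1$ modulo $\m$, then $M$ is $A$-flat, by (2) applied to $E_1/\operatorname{im}E_2\to E_0$. Conversely, if the complex is exact at $E_1$ and $M$ is $A$-flat, then it stays exact modulo $\m$, since the homology there is $\operatorname{Tor}^A_1(M,A/\m)$.
\end{rema}

Here is the theorem to be proved in this section.

\begin{theo}\label{frisch}
The set of points of $X$ at which $\cF$ is not $S$-flat is, locally on $X$, the zero set of finitely many functions.
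\end{theo}

\begin{rema}\label{reduction}
In questions that are local on $X$, we may assume that $X$ is open in $\A^n_S$. Indeed, we can embed $X$ as in \ref{inputs}(2) and extend $\cF$ by zero. This does not change the stalks, and it commutes with base change.
\end{rema}

\begin{lemma}\label{basechange}
Assume that $\cF$ is $S$-flat at $x$. For every $S'\to S$, the sheaf $\cF_{S'}$ is $S'$-flat at every point $x'$ over $x$.
\end{lemma}

\begin{proof}
We may assume that $X$ is open in $\A^n_S$. Let $s\in S$ and $s'\in S'$ be the images of $x'$. Choose an exact sequence $E_2\to E_1\to E_0\to\cF_x\to0$ with finite free $E_i$. By \ref{algebra}, the complex $E_\bullet$ is exact at $E_1$ modulo $\m_s$. By \ref{inputs}(3) and \ref{fields}(1), it stays exact over the local ring of $\A^n_{\cH(s)}$ at $x$, and then over that of $\A^n_{\cH(s')}$ at $x'$. The last ring is faithfully flat over $\cO_{x'}/\m_{s'}\cO_{x'}$. Hence $E_\bullet\otimes\cO_{x'}$ is exact in the middle modulo $\m_{s'}$, and \ref{algebra} applies.
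\end{proof}

For a space $Y$ and $y\in Y$, we denote by $0_y\in\A^n_Y$ the origin of the fibre over $y$. Repeated division by powers of the coordinates shows that the $(T_1,\dots,T_n)$-adic completion of $\cO_{0_y}$ is $\cO_y[[T_1,\dots,T_n]]$. In particular $\cO_{0_y}/\m_y\cO_{0_y}$ is a subring of $\kappa(y)[[T_1,\dots,T_n]]$. These expansions commute with base change.

\begin{lemma}\label{diagonal}
Assume that $X$ is open in $\A^n_S$. Let $a:\A^n_X=X\times_S\A^n_S\to\A^n_S$ be the addition of coordinates, and put $\cG=a^*\cF$. This sheaf is defined near the zero section of $\A^n_X$. Then $\cF$ is $S$-flat at $x$ if and only if $\cG$ is $X$-flat at $0_x$.
\end{lemma}

\begin{proof}
We have $a(0_x)=x$. The morphism $a$ is an $X$-automorphism of $\A^n_X$ followed by the second projection, so the direct implication is lemma \ref{basechange}. Conversely, if $\cG_{0_x}$ is flat over $\cO_x$, then it is flat over $\cO_{f(x)}$ by \ref{inputs}(3). The second projection is flat by the same result, so $a$ induces a faithfully flat map $\cO_x\to\cO_{0_x}$. Therefore $\cF_x$ is flat over $\cO_{f(x)}$.
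\end{proof}

\begin{lemma}\label{generic}
Let $Y$ be a space and let $y\in Y$ be such that $A=\cO_y$ is a domain. Let $\cG$ be a coherent sheaf near $0_y\in\A^n_Y$. There is a non-zero $g\in A$ such that $\cG$ is $Y$-flat at $0_{y'}$ for every $y'$ close to $y$ with $g(y')\ne0$.
\end{lemma}

\begin{proof}
Give $B=\cO_{0_y}$ the $(T)$-adic filtration, where $T=(T_1,\dots,T_n)$. Its graded ring is $A[T]$. Choose a surjection $E_0\to\cG_{0_y}$ with $E_0$ finite free. Choose finitely many elements of the kernel whose initial forms generate its graded module for the induced filtration. They define a map $d_1:E_1\to E_0$, where $E_1$ is free and its filtration is shifted by the degrees of these forms. By the lemmas of Artin--Rees and Nakayama, $d_1$ maps each step of the filtration onto the corresponding step of the kernel. Repeat the construction with $\ker d_1$. We get a filtered complex $E_2\to E_1\to E_0$ presenting $\cG_{0_y}$, whose graded complex $G_2\to G_1\to G_0$ is exact at $G_1$.

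Let $R\subset A$ be the subring generated by the finitely many coefficients of the matrices of $G_\bullet$. Then $G_\bullet$ comes from a complex $G^R_\bullet$ of finite free $R[T]$-modules. Since $\Frac A$ is faithfully flat over $\Frac R$, the middle homology of $G^R_\bullet$ is killed by a non-zero $g\in R$. By generic freeness \cite[24.1]{Ma}, we may also assume that the cokernel of $G_1^R\to G_0^R$ becomes free over $R[1/g]$. Then $G_\bullet^R\otimes_R\kappa$ is exact in the middle for every field $\kappa$ over $R[1/g]$.

The ring $R$ is finitely presented over $\Z$, so $R\to A$ lifts to $R\to\cO(V)$ for a neighbourhood $V$ of $y$. After shrinking $V$, the complex $E_\bullet$ extends to a complex presenting $\cG$ near the zero section of $\A^n_V$. We may assume that each matrix entry is still the sum of the corresponding entry of $G^R_\bullet$ and of multiples of monomials of higher degree, because this amounts to finitely many identities between germs.

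Let $y'\in V$ satisfy $g(y')\neq0$. Over $\cO_{0_{y'}}/\m_{y'}\cO_{0_{y'}}$, the complex $E_\bullet$ is filtered, and its graded complex $G^R_\bullet\otimes_R\kappa(y')$ is exact in the middle. So every cycle in $E_1$ is a boundary modulo arbitrarily high powers of $(T)$. By Krull's theorem it is a boundary. We conclude by \ref{algebra}.
\end{proof}

\begin{proof}[Proof of theorem \ref{frisch}]
By \ref{reduction} and \ref{diagonal}, it suffices to consider a coherent sheaf $\cG$ near the zero section of $p:\A^n_Y\to Y$, and the set $N$ of points $y'\in Y$ such that $\cG$ is not $Y$-flat at $0_{y'}$. Fix $y\in Y$. For an ideal $\fa\subset\cO_y$, let $Y_\fa$ be the germ of closed subspace that it defines. We claim that $N\cap Y_\fa$ is an analytic germ at $y$ for every $\fa$. The theorem is the case $\fa=0$.

Suppose that $\fa$ is a maximal counterexample. It is a proper ideal. It is also prime: if $gh\in\fa$, then $Y_\fa=Y_{\fa+(g)}\cup Y_{\fa+(h)}$ as germs of sets. Extend $\fa$ to a coherent ideal $\mathcal J$ near $y$, and put
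\[\mathcal K=\ker(p^*\mathcal J\otimes\cG\to\cG).\]
The stalk of $\mathcal K$ at $0_{y'}$ is the kernel of $\mathcal J_{y'}\otimes_{\cO_{y'}}\cG_{0_{y'}}\to\cG_{0_{y'}}$. Let $\mathcal C\subset\cO_Y$ be the annihilator of the pull-back of $\mathcal K$ by the zero section. By Nakayama's lemma, its zero set consists of the $y'$ with $\mathcal K_{0_{y'}}\ne0$. This set is contained in $N$.

If $\mathcal C_y\subset\fa$, then $N\cap Y_\fa=Y_\fa$, which is a contradiction. So there is $h\in\mathcal C_y\setminus\fa$. Lemma \ref{generic}, applied over $Y_\fa$, gives an element $g\in\cO_y\setminus\fa$. By \ref{algebra}(1), a point $y'\in Y_\fa$ close to $y$ with $(gh)(y')\neq0$ is not in $N$. Thus $N\cap Y_\fa=N\cap Y_{\fa+(gh)}$. Since $gh\notin\fa$, this germ is analytic, which is again a contradiction.
\end{proof}

\section{Flatteners and images}

We now turn to the two theorems below. We first treat a single function on a relative line, where we construct ideals of coefficients. A d\'evissage at the origin then takes us from functions to coherent sheaves.

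\begin{theo}\label{flattener}
Let $s\in S$ and $K\subset f^{-1}(s)$. There is a unique ideal $I\subset\cO_s$ such that, for every pointed morphism $(S',s')\to(S,s)$, the following are equivalent:
\begin{enumerate}
\item $I\cO_{s'}=0$;
\item $\cF_{S'}$ is $S'$-flat at every point lying over $K$ and $s'$.
\end{enumerate}
We call $I$ the \emph{flattener} of $\cF$ along $K$.
\end{theo}

\begin{theo}\label{open}
Assume that $\cF$ is $S$-flat at $x\in\Supp\cF$. For every neighbourhood $W$ of $x$, the set $f(W\cap\Supp\cF)$ is a neighbourhood of $f(x)$.
\end{theo}

\begin{rema}\label{unique}
Uniqueness in theorem \ref{flattener} follows by taking for $S'$ the germs of closed subspaces of $S$ at $s$. The germ defined by $\m_s$ has a field as its local ring, so we always have $I\subset\m_s$.
\end{rema}

\begin{exem}
Even when $K$ is one point, all of its preimages matter in (2). Let $S=\A^2_{\mathbb R}$ have coordinates $a,b$, and let $s$ be the origin. Let $\cF=\cO_{\A^1_S}/(T^2+1,\,a+bT)$. Its support has one point over $s$, and the flattener there is $(a,b)$. Let $S'\subset\A^1_S$ be defined by $z^2+1=a+bz=0$. Over the origin, $\cF_{S'}$ is flat at $T=z$ but not at $T=-z$.
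\end{exem}

\begin{defi}
Let $t\in\A^1_S$ lie over $s$. We say that $t$ has \emph{property $\mathcal C$} if the following two conditions hold.
\begin{enumerate}
\item For every $g\in\cO_t$ there is a smallest ideal $c(g)\subset\cO_s$ such that $g\in c(g)\cO_t$.
\item Let $h_1,\dots,h_m\in\cO_t$ have $\kappa(s)$-linearly independent classes in $\cO_t/\m_s\cO_t$, and let $L$ be a complete extension of $\cH(s)$. Then every non-trivial $L$-linear combination of the $h_i$ has a non-zero germ at some point of $\A^1_L$ over $t$.
\end{enumerate}
\end{defi}

We will see that every point has property $\mathcal C$. We start with points at which series expansions are available.

\begin{defi}
A point $t\in\A^1_S$ over $s$ is \emph{special} if there is a monic polynomial $P\in\cO_s[T]$, irreducible over $\kappa(s)$, such that $r=|P(t)|$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $r=0$;
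\item[(b)] $\cH(s)$ is trivially valued, and either $0<r<1$, or $P=T$ and $r>1$.
\end{enumerate}
\end{defi}

\begin{lemma}\label{special}
\leavevmode
\begin{enumerate}
\item A special point is the only point of its fibre where $|P|=r$.
\item Special points are dense in every fibre.
\item The projection $\A^n_S\to S$ is open.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), point (1) is contained in \ref{inputs}(4). Suppose that $\cH(s)$ is trivially valued, so that $\cH(s)=\kappa(s)$. Apart from the Gauss point, which is not open, the line over $\cH(s)$ consists of one point for each monic irreducible $P$ and each value $|P|\in[0,1)$, and of one point for each value $|T|>1$. This gives (1) in case (b), and also (2) for such a fibre.

If $\cH(s)$ is not trivially valued, the completed algebraic closure of $\cH(s)$ has dense image in the line, and the algebraic closure of $\kappa(s)$ is dense in it. So points of type (a) are dense.

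For (3) we may take $n=1$. Let $W\subset\A^1_S$ be open and let $s$ be in its image. Choose a special point $t\in W$ over $s$. Since $P$ is monic, the set $\{|P|=r\}$ is proper over a neighbourhood of $s$ and has non-empty fibres. Its fibre over $s$ is $\{t\}$, so the nearby fibres are contained in $W$.
\end{proof}

\begin{lemma}\label{Cspecial}
Special points have property $\mathcal C$.
\end{lemma}

\begin{proof}
Let $d=\deg P$. We define $\cO_s$-linear maps $\lambda_{ij}:\cO_t\to\cO_s$ for $0\le i<d$, which give the coefficient of $T^iP^j$.

In case (a), Weierstrass division gives $\cO_t/(P^k)=\cO_s[T]/(P^k)$ for every $k$. We define $\lambda_{ij}$ for $j\geq0$ by the congruences
\[g\equiv\sum_{i<d,\ j<k}\lambda_{ij}(g)\,T^iP^j\pmod{P^k}.\]

In case (b), let $\varphi:\A^1_S\to\A^1_S$ be given by $U=P(T)$, and let $u=\varphi(t)$ be the point where $|U|=r$. The source of $\varphi$ is the subspace $P(T)-U=0$ of the line over the target, and $t$ is its only point over $u$. By Weierstrass division, $\cO_t$ is free over $\cO_u$ with basis $1,\dots,T^{d-1}$. Write $g=\sum_{i<d}g_iT^i$ with $g_i\in\cO_u$. For $j\in\Z$, let $\lambda_{ij}(g)$ be the coefficient of $U^j$ in $g_i$. This coefficient is defined by \ref{inputs}(5) when $S$ is an affine space. Being linear over the local ring of that space, it descends to locally closed subspaces.

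Let $L$ be a complete extension of $\cH(s)$, and extend the $\lambda_{ij}$ to $L\otimes_{\cO_s}\cO_t$ by linearity. An element $h$ of this module defines a function near the preimage of $t$ in $\A^1_L$, and
\begin{equation}\label{coeff}
h\text{ has zero germ at every point over }t\iff\lambda_{ij}(h)=0\text{ for all }i,j.
\end{equation}
In case (a) this follows from Krull's theorem, because the product of the local rings at these points is $L[T]/(P^k)$ modulo $P^k$. In case (b) these points form the preimage under $\varphi$ of the circle $|U|=r$ in $\A^1_L$. The sheaf $\varphi_*\cO$ is free with basis $1,\dots,T^{d-1}$, and a convergent Laurent series vanishes near the circle exactly when its coefficients are zero. This proves \eqref{coeff}.

Take $L=\cH(s)$ in \eqref{coeff} and use \ref{inputs}(3). We find that
\[(\lambda_{ij}):\cO_t\otimes_{\cO_s}C\to\prod_{i,j}C\]
is injective for $C=\kappa(s)$. Since $\cO_t$ is flat over $\cO_s$, induction on the length gives the same result for every $\cO_s$-module $C$ of finite length. So if an ideal $J$ contains all the $\lambda_{ij}(g)$, then $g\in(J+\m_s^k)\cO_t$ for all $k$, and $g\in J\cO_t$ by Krull's theorem. The converse holds by linearity. Thus the $\lambda_{ij}(g)$ generate the required ideal $c(g)$.

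Finally, if $h_1,\dots,h_m$ are independent modulo $\m_s$, their families of coefficients are linearly independent over $\kappa(s)$, hence over $L$. The second condition now follows from \eqref{coeff}.
\end{proof}

\begin{lemma}\label{Call}
Every point of $\A^1_S$ has property $\mathcal C$.
\end{lemma}

\begin{proof}
Let $t$ lie over $s$. Let $W$ be an open neighbourhood of $t$ on which the finitely many germs under consideration are defined, and let $V$ be the connected component of $t$ in the fibre of $W$. By lemma \ref{special}, $V$ contains a special point $t_0$.

Let $\mathcal B$ be the sheaf-theoretic restriction of $\cO_W$ to $V$. It is a sheaf of flat $\cO_s$-algebras. We claim that, for $C$ of finite length, a section of $\mathcal B\otimes_{\cO_s}C$ on $V$ with one zero germ is zero. If $C=\kappa(s)$, this sheaf embeds in the structure sheaf of the fibre by \ref{inputs}(3), and \ref{fields}(2) applies. The general case follows by induction on the length, using flatness.

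Apply the claim to $C=\cO_s/(J+\m_s^k)$ and use Krull's theorem. For $g\in\cO(W)$ and any ideal $J\subset\cO_s$, we get
\[g\in J\cO_t\iff g\in J\cO_{t_0}.\]
So the first condition passes from $t_0$ to $t$. Taking $J=\m_s$, we also see that functions $h_1,\dots,h_m$ which are independent modulo $\m_s$ at $t$ are independent at $t_0$. By lemma \ref{Cspecial}, a non-trivial $L$-linear combination of them is non-zero on some connected component of $V_L$. By \ref{fields}(2), this component contains a point over $t$, and the germ at that point is non-zero.
\end{proof}

Property $\mathcal C$ makes the ideal $c(g)$ universal. Ideals of this kind are the content ideals of Ohm and Rush \cite{OR}; their use in flattening comes from \cite{RG} and \cite{Du21}.

\begin{prop}\label{content}
Let $t\in\A^n_S$ lie over $s$, and let $\fb\subset\cO_t$ be an ideal. There is an ideal $c(\fb)\subset\cO_s$ such that, for every pointed morphism $(S',s')\to(S,s)$, we have $c(\fb)\cO_{s'}=0$ if and only if $\fb\cO_{t'}=0$ for all $t'\in\A^n_{S'}$ over $t$ and $s'$.
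\end{prop}

\begin{proof}
Suppose first that $n=1$. By summing over generators, we may assume that $\fb=(g)$, and we take $c(\fb)=c(g)$. If $c(g)\cO_{s'}=0$, then $g$ vanishes in every $\cO_{t'}$.

For the converse, let $a_1,\dots,a_m$ be a minimal system of generators of $c(g)$, and write $g=\sum a_ih_i$. The $h_i$ are linearly independent modulo $\m_s$. Otherwise we would have, say, $h_m\equiv\sum_{i<m}b_ih_i$ modulo $\m_s\cO_t$, with $b_i\in\cO_s$. The minimality of $c(g)$ would then give
\[c(g)\subset(a_i+b_ia_m)_{i<m}+\m_sc(g),\]
which contradicts Nakayama's lemma.

Assume that $c'=c(g)\cO_{s'}$ is non-zero. Choose an ideal $c''\subset c'$ with $c'/c''\simeq\kappa(s')$. The images $\ell_i\in\kappa(s')$ of the $a_i$ are not all zero. By flatness,
\[c'\cO_{t'}/c''\cO_{t'}\simeq\cO_{t'}/\m_{s'}\cO_{t'},\]
and the class of $g$ corresponds to $\sum\ell_ih_i$. By lemma \ref{Call} with $L=\cH(s')$, this class is non-zero for some $t'$. This settles the case $n=1$.

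In general, let $t_1\in\A^{n-1}_S$ be the projection of $t$. The case $n=1$ over $\A^{n-1}_S$ gives an ideal $\fb_1\subset\cO_{t_1}$. Group the points $t'$ according to their projection $t_1'\in\A^{n-1}_{S'}$. We see that $\fb$ vanishes at all $t'$ over $t$ and $s'$ if and only if $\fb_1$ vanishes at all $t'_1$ over $t_1$ and $s'$. So $c(\fb)=c(\fb_1)$ works, by induction on $n$.
\end{proof}

The next lemma is one step of a d\'evissage in the sense of \cite{RG} and \cite{Du18}. We use the matrix form that appears, in the complex case, in \cite{ABM}. Put $A=\cO_s$ and $B_n=\cO_{\A^n_S,0_s}$. Given a pointed morphism $(S',s')\to(S,s)$, we write $A'$ and $B_n'$ for the corresponding rings, and $M'=M\otimes_{B_n}B_n'$.

\begin{lemma}\label{devissage}
Let $M$ be a finite $B_n$-module. After an $S$-automorphism of $\A^n_S$ preserving the zero section, there are an exact sequence
\[B_n^\ell\xrightarrow{u}M\to Q\to0\]
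and an ideal $\fb\subset B_n$ with the following properties, for every $(S',s')\to(S,s)$.
\begin{enumerate}
\item The module $M'$ is $A'$-flat if and only if $\fb B_n'=0$ and $Q'$ is $A'$-flat. In this case $u'$ is injective.
\item If $n=0$, then $Q=0$. If $n\ge1$, then $Q$ is finite over $B_{n-1}$ and $Q'=Q\otimes_{B_{n-1}}B'_{n-1}$. Moreover, $Q$ is then killed by a monic polynomial in $B_{n-1}[T_n]$ whose reduction modulo the maximal ideal of $B_{n-1}$ is a power of $T_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Present $M$ as the cokernel of a matrix $\Phi$ with $b$ rows. Let $q$ be the rank of $\Phi$ over the domain $B_n/\m_sB_n$. We may assume that the upper left minor $\Delta$ of size $q$ is non-zero modulo $\m_s$, with $\Delta=1$ if $q=0$. Let $\fb\subset\m_sB_n$ be the ideal of minors of size $q+1$. Put $\ell=b-q$, and let $u$ be given by the last $\ell$ generators of $M$. The cokernel $Q$ is presented by the first $q$ rows of $\Phi$, so it is killed by $\Delta$.

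The expansion of $\Delta$ modulo $\m_{s'}$ is still non-zero. By \ref{algebra}(2), $\Delta$ is a non-zero-divisor in $B'_n$. Hence $u'$ is injective if and only if it is so after inverting $\Delta$. Write
\[\Phi=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix},\qquad \det\alpha=\Delta.\]
Over $B'_n[1/\Delta]$, the kernel of $u'$ is the image of $\delta-\gamma\alpha^{-1}\beta$, and the entries of this matrix generate $\fb B'_n[1/\Delta]$. So $u'$ is injective if and only if $\fb B'_n=0$. The same computation modulo $\m_{s'}$ shows that $u'$ is always injective modulo $\m_{s'}$.

If $M'$ is flat, \ref{algebra}(2) shows that $u'$ is injective and that $Q'$ is flat. Conversely, if $u'$ is injective and $Q'$ is flat, then $M'$ is an extension of flat modules. This proves (1).

If $n=0$, then $\Delta$ is a unit and $Q=0$. Let $n\ge1$. After a substitution $T_i\mapsto T_i+T_n^{e_i}$ for $i<n$, the series $\Delta(0,\dots,0,T_n)$ has finite order $\nu$ modulo $\m_s$ \cite[VII, \S3]{Bou}. By Weierstrass division, $B_n/(\Delta)$ is free over $B_{n-1}$ with basis $1,\dots,T_n^{\nu-1}$, and the same holds after base change. This gives the first two assertions of (2). If $R$ is the remainder of $T_n^\nu$ in the division by $\Delta$, then $T_n^\nu-R$ is the required polynomial.
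\end{proof}

\begin{proof}[Proof of theorem \ref{flattener}]
First let $X$ be open in $\A^n_S$ and $K=\{0_s\}$. Apply lemma \ref{devissage} to $M=\cF_{0_s}$. If $n=0$, the ideal $\fb$ works. If $n\geq1$, then $Q$ is the stalk of a coherent sheaf near the origin of $\A^{n-1}_S$, so it has a flattener $I_Q$ by induction. The ideal $c(\fb)+I_Q$ works.

Next let $K=\{x\}$. By \ref{reduction}, we may assume that $X$ is open in $\A^n_S$. Let $\cG$ be the sheaf of lemma \ref{diagonal}, and let $I_1\subset\cO_x$ be its flattener at $0_x$, over the base $X$. The formation of $\cG$ commutes with base change on $S$. For a point $x'$ of $X'=X\times_SS'$ over $x$ and $s'$, we therefore have
\[\cF_{S'}\text{ is $S'$-flat at }x'\iff\cG_{X'}\text{ is $X'$-flat at }0_{x'}\iff I_1\cO_{x'}=0.\]
By proposition \ref{content}, the ideal $I_x=c(I_1)$ works. For an arbitrary $K$, take $I=\sum_{x\in K}I_x$.
\end{proof}

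\begin{proof}[Proof of theorem \ref{open}]
We may assume that $X$ is open in $\A^n_S$. Suppose first that $x=0_s$. We argue by induction on $n$, applying lemma \ref{devissage} to $M=\cF_{0_s}$.

If $\ell>0$, then $u$ extends, by coherence, to an injection $\cO^\ell\to\cF$ near $0_s$. Thus $W\cap\Supp\cF$ contains $0_{s'}$ for all $s'$ close to $s$.

If $\ell=0$, then $Q=M$ is non-zero, so $n\geq1$. Let $P$ be the monic polynomial of \ref{devissage}(2). For a small open neighbourhood $V$ of the origin in $\A^{n-1}_S$, it defines a closed subspace $Z\subset\A^1_V$. The projection $\pi:Z\to V$ is finite, and $0_s$ is the only point of $Z$ over the origin. After shrinking $V$, we have $Z\subset W$ and $P$ kills $\cF$ near $Z$. The sheaf $\pi_*(\cF|_Z)$ is coherent, its stalk at the origin is $M$, and its support is $\pi(Z\cap\Supp\cF)$. The induction hypothesis applies to it and gives the result.

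Now let $x$ be arbitrary, and let $a$ and $\cG$ be as in lemma \ref{diagonal}. The sheaf $\cG$ is $X$-flat at $0_x$, and $\Supp\cG=a^{-1}(\Supp\cF)$. By the case just treated, the projection of $a^{-1}(W\cap\Supp\cF)$ to $X$ is a neighbourhood $W_1$ of $x$. Since $a$ is an $S$-morphism, $f(W_1)$ is contained in $f(W\cap\Supp\cF)$. By \ref{special}(3), $f(W_1)$ is a neighbourhood of $f(x)$.
\end{proof}

\section{Flattening by local blow-ups}

In this last section we blow up flatteners repeatedly and show that the process stops. The spaces $X$ and $S$ are assumed to be Hausdorff.

We first recall the construction of blow-ups. Let $e$ be a function and let $\cG$ be a coherent sheaf. The sections of $\cG$ that are locally killed by a power of $e$ form a coherent subsheaf. Indeed, at a given point the kernels of $e^k$ and $e^{k+1}$ agree for some $k$. They then agree on a neighbourhood, and so do all later kernels.

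Let $\cI=(a_0,\dots,a_m)$ be an ideal on a space $U$. Its blow-up is the closed subspace $\widetilde U\subset\mathbb P^m_U$ obtained, in the chart $T_i=1$, by imposing the equations $a_j=a_iT_j$ and dividing by the $a_i$-power torsion. The map $\widetilde U\to U$ is proper, and it is an isomorphism outside the centre $V(\cI)$. The exceptional ideal $\cI\cO_{\widetilde U}$ is locally generated by a non-zero-divisor $e$. If the centre is nowhere dense, the map is surjective. If $U$ is reduced, so is $\widetilde U$: a nilpotent function is supported on $V(e)$, so it is locally killed by a power of $e$, by the Nullstellensatz.

\begin{defi}
A \emph{tower} over $S$ is a morphism $S'\to S$ given as a finite composition of open immersions, closed immersions and blow-ups. Its \emph{exceptional set} is the union of the preimages in $S'$ of the centres of the blow-ups.

The \emph{strict transform} of $\cF$ is the coherent sheaf on $X\times_SS'$ defined step by step. For an immersion we take the pull-back. For a blow-up we take the pull-back modulo the sections locally killed by a power of the exceptional ideal.
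\end{defi}

\begin{theo}\label{flattening}
Let $K\subset X$ be compact and let $s\in S$.
\begin{enumerate}
\item There are finitely many towers $\sigma_j:S_j\to S$, with exceptional sets $E_j$, and compact subsets $C_j\subset S_j$, such that $\bigcup_j\sigma_j(C_j\setminus E_j)$ is a neighbourhood of $s$ and each strict transform of $\cF$ is $S_j$-flat at all points over $K$.
\item If $S$ is reduced, there are finitely many towers $\sigma_j:S_j\to S$, made only of open immersions and of blow-ups with nowhere dense centres, and compact subsets $C_j\subset S_j$, such that $\bigcup_j\sigma_j(C_j)$ is a neighbourhood of $s$ and each strict transform of $\cF$ is $S_j$-flat at all points over $K$.
\end{enumerate}
\end{theo}

The following lemma describes what one blow-up achieves. It is here that we need theorem \ref{flattener} for base changes that are non-reduced and extend the residue field.

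\begin{lemma}\label{drop}
Let $I$ be the flattener of $\cF$ along a subset $K$ of $f^{-1}(s)$. Let $(S',s')\to(S,s)$ be such that $I\cO_{s'}$ is generated by a non-zero-divisor $e$. Then there is a point $x'$ over $K$ and $s'$ such that $M=(\cF_{S'})_{x'}$ contains an element which is killed by $e$ and does not lie in $\m_{s'}M$.
\end{lemma}

\begin{proof}
Put $A'=\cO_{s'}$ and $\m'=\m_{s'}$. By \ref{unique}, we have $e\in\m'$. Apply theorem \ref{flattener} to the closed subspace of $S'$ defined near $s'$ by $e\m'$. The ideal $I$ does not vanish in $A'/e\m'$. So there is a point $x'$ over $K$ and $s'$ for which $M/e\m'M$ is not flat over $A'/e\m'$. On the other hand, $I$ vanishes in $A'/eA'$, so $M/eM$ is flat over $A'/eA'$.

The ideal $eA'/e\m'$ is isomorphic to $\kappa(s')$. By \ref{algebra}(1), the multiplication map
\[e:M/\m'M\to M/e\m'M\]
is not injective. Hence $em=em_1$ for some $m\notin\m'M$ and some $m_1\in\m'M$. The element $m-m_1$ has the required properties.
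\end{proof}

\begin{proof}[Proof of theorem \ref{flattening}]
We prove both statements together; in case (2), all towers are of the restricted kind. Write $K$ as a finite union of compact sets contained in charts. By \ref{reduction}, we may assume that $X$ is a finite disjoint union of open subsets of affine spaces over $S$. For every tower $S'\to S$, the preimage $K'$ of $K$ in $X\times_SS'$ is then proper over $S'$, by \ref{inputs}(2).

Consider a tower $S'\to S$, the strict transform $\cF'$ of $\cF$, and a point $s'\in S'$. We call $s'$ \emph{good} if the conclusion of the theorem holds for $\cF'$, $K'$ and $s'$, and \emph{bad} otherwise. We must show that $s$ is good.

\emph{Step 1. If $\cF'$ is flat at all points of $K'$ over $s'$, then $s'$ is good.} By theorem \ref{frisch}, the non-flat points of $K'$ form a closed set. By properness its image in $S'$ is closed, and this image does not contain $s'$. The inclusion of its complement, together with a compact neighbourhood of $s'$ in that complement, gives the conclusion.

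\emph{Step 2. Modifying the base at a bad point.} Let $s'$ be bad, and let $I$ be the flattener of $\cF'$ along the fibre of $K'$ over $s'$. Extend $I$ to a coherent ideal $\cI$ on a small open neighbourhood $U$ of $s'$. We define a proper surjection $\rho:S''\to U$ such that, at each point $s''$ over $s'$,
\begin{equation}\label{dichotomy}
I\cO_{s''}\text{ is either zero or the stalk of the exceptional ideal.}
\end{equation}

In case (1), let $S''$ be the disjoint union of the closed subspace $V(\cI)$ and of the blow-up of $\cI$. Then \eqref{dichotomy} is clear. Moreover, every point of $U$ has a preimage outside the exceptional divisor.

In case (2), the space $U$ is reduced, and we let $S''$ be the blow-up of $\cI+\Ann\cI$. The centre is nowhere dense. Indeed, on an open set contained in it we would have $\cI=0$ by the Nullstellensatz, and therefore $\Ann\cI=\cO$. At a point $s''$ over $s'$, the exceptional ideal is generated by the image $e$ of an element of $I$ or of $\Ann I$. In the first case $I\cO_{s''}=(e)$. In the second case $eI\cO_{s''}=0$, so $I\cO_{s''}=0$. This proves \eqref{dichotomy}.

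Some point $s''\in\rho^{-1}(s')$ is bad. Otherwise, finitely many of the neighbourhoods supplied by the good points would cover the compact set $\rho^{-1}(s')$. They would then cover the preimage of a neighbourhood of $s'$, and composing the corresponding towers with $\rho$ would show that $s'$ is good.

At this bad point we have $I\cO_{s''}\ne0$. Indeed, if $I\cO_{s''}=0$, the pull-back of $\cF'$ is flat at all points over $K'$ and $s''$. It has no exceptional torsion at these points, so it agrees there with the strict transform $\cF''$, and $s''$ is good by Step 1. By \eqref{dichotomy} and lemma \ref{drop}, there is thus a point $x''$ over $K'$ and $s''$ at which the surjection
\[\cF'_{S''}\to\cF''\]
is not injective modulo $\m_{s''}$. By \ref{inputs}(3), its restriction to the analytic fibre over $s''$ is not injective at $x''$.

\emph{Step 3. Termination.} Suppose that $s$ is bad. Step 2 gives an infinite sequence of bad points $s_0=s,s_1,s_2,\dots$ in successive towers, with strict transforms $\cF_0=\cF,\cF_1,\cF_2,\dots$. Let $\Omega$ be a complete valued field containing the increasing union of the $\cH(s_i)$; in the archimedean case take $\Omega=\mathbb C$. Let $X_\Omega$ be the extension to $\Omega$ of the fibre of $X$ over $s$. The preimage $K_\Omega$ of $K$ in $X_\Omega$ is compact.

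Restrict $\cF_i$ to the fibre over $s_i$ and extend scalars to $\Omega$. We obtain surjections of coherent sheaves on $X_\Omega$,
\[\cF_{0,\Omega}\to\cF_{1,\Omega}\to\cF_{2,\Omega}\to\cdots.\]
By Step 2 and \ref{fields}(1), each of them fails to be injective at some point of $K_\Omega$. The kernels of the maps $\cF_{0,\Omega}\to\cF_{i,\Omega}$ therefore form an increasing sequence which is not stationary near $K_\Omega$. This contradicts \ref{fields}(3).
\end{proof}

We finish with three consequences that do not mention blow-ups.

\begin{coro}
Let $K\subset X$ be compact.
\begin{enumerate}
\item The set $f(K)$ is covered by finitely many locally closed analytic subspaces $Z_j$ of $S$ such that $\cF_{Z_j}$ is $Z_j$-flat at all points over $K$.
\item If $S$ is reduced and $N\subset X$ is the non-flat locus of $\cF$, then $f(N\cap K)$ is nowhere dense in $S$.
\item There is a finite union $Z$ of locally closed analytic subsets of $S$ such that $f(K)\subset Z\subset f(X)$.
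\end{enumerate}
\end{coro}

\begin{proof}
Outside its exceptional set, a tower is an immersion and the strict transform is the pull-back. So (1) follows from theorem \ref{flattening}(1) and the compactness of $f(K)$.

For (2), the set $f(N\cap K)$ is closed by theorem \ref{frisch}. Suppose that it contains a non-empty open set $V$. Finitely many locally closed sets $Z_j$ cover $V$, so one of them contains a non-empty open subset $V'$ of $V$. Since $S$ is reduced, the Nullstellensatz shows that $Z_j=S$ over $V'$, as analytic spaces. Then $\cF$ is $S$-flat at all points of $K$ over $V'$, which is a contradiction.

For (3), apply (1) to $\cF=\cO_X$. By theorem \ref{frisch}, the flat locus of $X\times_SZ_j\to Z_j$ is open. By theorem \ref{open}, its image is open in $Z_j$, and this image contains $f(K)\cap Z_j$. We take for $Z$ the union of these images.
\end{proof}

\begin{thebibliography}{Du21}

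\bibitem[ABM]{ABM} J. Adamus, E. Bierstone and P. Milman, \emph{An inductive analytic criterion for flatness}, Proc. Amer. Math. Soc. 140 (2012).

\bibitem[Be]{Be} D. Berger, \emph{Espaces de Berkovich sur $\Z$ : morphismes \'etales}, arXiv:2112.02907.

\bibitem[B90]{B90} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[B93]{B93} V. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993).

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Alg\`ebre commutative}, chapitres 5 \`a 7.

\bibitem[Dou]{Dou} A. Douady, \emph{Flatness and privilege}, Enseign. Math. 14 (1968).

\bibitem[Du09]{Du09} A. Ducros, \emph{Les espaces de Berkovich sont excellents}, Ann. Inst. Fourier 59 (2009).

\bibitem[Du18]{Du18} A. Ducros, \emph{Families of Berkovich spaces}, Ast\'erisque 400 (2018).

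\bibitem[Du21]{Du21} A. Ducros, \emph{D\'evisser, d\'ecouper, \'eclater et aplatir les espaces de Berkovich}, Compos. Math. 157 (2021).

\bibitem[FF]{FF} M. Ferreira-Filoramo, \emph{Raynaud and Gruson's flattening techniques in Berkovich geometry}, arXiv:2611.28042.

\bibitem[Fr]{Fr} J. Frisch, \emph{Points de platitude d'un morphisme d'espaces analytiques complexes}, Invent. Math. 4 (1967).

\bibitem[GR]{GR} H. Grauert and R. Remmert, \emph{Coherent analytic sheaves}, Grundlehren Math. Wiss. 265, Springer, 1984.

\bibitem[Hi]{Hi} H. Hironaka, \emph{Flattening theorem in complex-analytic geometry}, Amer. J. Math. 97 (1975).

\bibitem[HLT]{HLT} H. Hironaka, M. Lejeune-Jalabert and B. Teissier, \emph{Platificateur local en g\'eom\'etrie analytique et aplatissement local}, Ast\'erisque 7--8 (1973).

\bibitem[Ki]{Ki} R. Kiehl, \emph{Note zu der Arbeit von J. Frisch: ``Points de platitude d'un morphisme d'espaces analytiques complexes''}, Invent. Math. 4 (1967).

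\bibitem[LP]{LP} T. Lemanissier and J. Poineau, \emph{Espaces de Berkovich globaux : cat\'egorie, topologie, cohomologie}, Progr. Math., Birkh\"auser, 2024; arXiv:2010.08858.

\bibitem[Ma]{Ma} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[OR]{OR} J. Ohm and D. Rush, \emph{Content modules and algebras}, Math. Scand. 31 (1972).

\bibitem[Po]{Po} J. Poineau, \emph{Espaces de Berkovich sur $\Z$ : \'etude locale}, Invent. Math. 194 (2013).

\bibitem[RG]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971).

\bibitem[Sc]{Sc} H. Schoutens, \emph{Rigid analytic flatificators}, arXiv:math/9702230.

\end{thebibliography}

\end{document}
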